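\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{rk}{Remark}
\newtheorem{ex}{Example}

\newcommand{\A}{\mathbb A}
\newcommand{\M}{\mathbb M}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\str}{\operatorname{str}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\sres}{\operatorname{sres}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\fp}{\operatorname{fp}}
\newcommand{\End}{\operatorname{End}}
\newenvironment{pf}{\par\noindent{\bf Proof:} }{\hfill$\square$\par\medskip}

\begin{document}

\title{Chern-Weil forms of families of Dirac operators\\
from integer powers of the curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
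\maketitle

\section*{Abstract}
We give a short proof of the local formulae of Mickelsson and Paycha for the
weighted and residue Chern forms of a family of Dirac operators. The symbol of a
complex power of the superconnection curvature is determined by the symbols of
the integer powers, which are differential operators. The formulae then follow
from a degree count on polynomials and a Gaussian integral.

The local family index theorem is not assumed; it comes out of the same
computation. Even and odd dimensional fibres are treated together, with no
hypothesis on the kernels of the Dirac operators.

\section*{Introduction}
On a bundle of finite rank, Chern-Weil forms are traces of powers of the
curvature. A family of Dirac operators on a fibration $\M\to B$ with
$n$-dimensional fibres gives a bundle of infinite rank, equipped with the Bismut
superconnection $\A$. The powers of its curvature $\A^2$ have no trace, and one
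uses instead the weighted supertrace $\str^{\A^2}$, following \cite{Sc1,PS1}, or
the Wodzicki residue. The central result of Mickelsson and Paycha
\cite[Theorem 2]{MP} evaluates the resulting forms. With
$$I:=\int_{\M/B}\hat A(\M/B)\wedge\ch(\E_{\M/B}),$$
it reads (see Theorem \ref{thm:main})
\begin{align*}
\str^{\A^2}(\A^{2j})_{[2j]}&=\frac{(-1)^j\,j!}{(2i\pi)^{\frac n2}}\;I_{[2j]}
&&(n\text{ even}),\\
\sres(|\A|^{2j-1})_{[2j-1]}&=\frac{(-1)^j\,(2j-1)!!}{(2i\pi)^{\frac{n+1}2}\,2^{j-1}}\;I_{[2j-1]}
&&(n\text{ odd}),
\end{align*}
and it identifies both forms with multiples of components of
$\lim_{t\to0}\ch(\A_t)$. This is the theorem we prove. The renormalisation and
transgression statements of \cite{MP} are not discussed here.

The proof in \cite{MP} passes to the heat operator by a Mellin transform and
differentiates its expansion $j$ times. It then quotes the local family index
theorem, once for each parity \cite{B,BF,BC}, and most of the work lies in that
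theorem. Its short proofs extend Getzler's rescaling from $\A^2$ to an object which is not a
differential operator, and must control that object. It is the heat kernel in
\cite[Chapter 10]{BGV}, after \cite{G2}, and a Volterra parametrix in \cite{Wa},
after \cite{Po}. For a single Dirac operator, the residue approach of
\cite[Section 3.5.3]{Sc2} and \cite{HP} rescales the logarithm.

We avoid this step. Each homogeneous term of the symbol of $(\A^2)^s$ is, on the
unit sphere, a polynomial in $s$. It is therefore known once it is known for
$s=0,1,2,\dots$ (Proposition \ref{prop:interp}). For these exponents the symbol
at a point is a polynomial in $\xi$, and its degree is bounded by counting
factors (Lemma \ref{lem:count}). No transport equation has to be solved, no
rescaled kernel has to converge, and no filtered pseudodifferential calculus is
needed.

Two published results are used, both stated below. One is the classical symbol
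calculus for complex powers and heat operators of a Laplace type operator, which is
needed anyway to define the forms. The other is Bismut's Lichnerowicz formula
with its companion curvature identity; these are pointwise algebraic identities.

The filtration we count with, and the appearance of Mehler's formula in its top
degree, are due to Getzler \cite{G1,G2}, and to Bismut \cite{B} and
\cite{BGV} for families. That heat coefficients can be read off from integer
powers was shown by Polterovich \cite{Pol}. The closest precedent for our argument
is Weingart's extension of this to vector bundles \cite{We}, where it is observed
to yield the local Gauss-Bonnet theorem. What we add is the combination of the two
ideas at the level of symbols, which gives the $\hat A$-form of a family, the
weighted traces and the residues in one computation.

\section{The geometric setup}
Let $\M\to B$ be a smooth fibration with closed fibres of dimension $n\geq1$,
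equipped with a vertical metric, a vertical spin structure and a horizontal
distribution. Let $\E=S\otimes W$ be a Clifford bundle, where $S$ is the vertical
spinor bundle and $W$ is a hermitian bundle with a unitary connection of curvature
$F$. For $n$ even, $W$ may be $\Z_2$-graded. We take $c(e)^2=-|e|^2$. For an oriented
orthonormal vertical frame, $i^{\lceil n/2\rceil}c(e_1)\cdots c(e_n)$ is the
grading of $S$ if $n$ is even and the identity if $n$ is odd.\footnote{For $n$
odd, a general Clifford bundle has a second summand on which this element is
$-1$. The proof applies to that summand with $\kappa_n$ replaced by $-\kappa_n$
in (\ref{eq:str}), so it is counted negatively in $\ch(\E_{\M/B})$.}
Let $R$ be the curvature of the canonical connection on the vertical tangent bundle, and
set
$$R_{kl}=\langle Re_k,e_l\rangle\in\Omega^2(\M),\qquad
\hat A(\M/B)={\det}^{\frac12}\frac{R/2}{\sinh(R/2)},\qquad
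\ch(\E_{\M/B})=\str_W e^{-F}.$$

Let $D$ be the family of Dirac operators, acting on the fibres of the infinite rank bundle
$\mathcal E\to B$ of sections of $\E$. As in \cite[Section 6]{MP}, $\A$ is the
Bismut superconnection. We normalise it as in \cite[Proposition 10.15]{BGV}:
$$\A=D+\nabla^{\mathcal E}-\tfrac14c(T)\quad(n\text{ even}),\qquad
\A=\sigma D+\nabla^{\mathcal E}-\tfrac14\sigma c(T)\quad(n\text{ odd}).$$
Here $T$ is the curvature of the horizontal distribution, and $\sigma$ is Quillen's
odd variable, with $\sigma^2=1$ and $\str(\alpha+\sigma\beta)=\tr\beta$. We put
$\A_t=t^{\frac12}\A_{[0]}+\A_{[1]}+t^{-\frac12}\A_{[2]}$, where $[d]$ denotes
degree $d$ on $B$. Forms on $B$ are written on the left in supertraces and fibre
integrals.

\subsection{Chern forms on a fixed fibre}
Fix $b\in B$, with fibre $M$. Let $V=\Lambda T_b^*B\otimes\E|_M$, tensored with
$\C\oplus\C\sigma$ if $n$ is odd. The curvature $\A^2$ is linear over forms on $B$,
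so it defines a differential operator $H$ on the finite rank bundle $V\to M$, with leading
symbol $|\xi|^2$. Let $\Pi$ be the orthogonal projection onto $\ker D_b$, and
set $Q=H+\Pi$. Since $H-D_b^2$ raises the degree in $\Lambda T_b^*B$, the
spectrum of $Q$ is that of $D_b^2+\Pi$ and lies in $(0,\infty)$.

The forms of \cite{MP} are given at $b$ by
\begin{equation}\label{eq:def}
\begin{gathered}
\str^{\A^2}(\A^{2j})=\fp_{z=0}\str(H^jQ^{-z}),\qquad
\sres(|\A|^{2j-1})=\int_M\str\res_y(Q^{j-\frac12})\,dy,\\
\ch(\A_t)_{[d]}=\str(e^{-\A_t^2})_{[d]}=t^{-\frac d2}\str(e^{-tH})_{[d]}.
\end{gathered}
\end{equation}
Here $\fp$ is the finite part of the meromorphic continuation from large ${\rm Re}\,z$.
The residue density $\res_y$ is $(2\pi)^{-n}$ times the integral over $|\xi|=1$ of
the term of degree $-n$ in the symbol at $y$.

\subsection{The Clifford filtration}
Complete $e_1,\dots,e_n$ to a frame $(e_\mu)$ of $T\M$ along $M$ by lifting a
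basis of $T_bB$, and let $(e^\mu)$ be the dual frame. For $\mu\le n$, let $m^\mu$ be
$c(e_\mu)$ if $n$ is even and $\sigma c(e_\mu)$ if $n$ is odd. For $\mu>n$, let it
be exterior multiplication by $e^\mu$. Distinct $m^\mu$ anticommute, and their
squares are $-1$ or $0$.

Let $\cC_k\subset\End V$ be spanned by the products
$m^{\mu_1}\cdots m^{\mu_l}w$ with $l\le k$ and $w$ an even endomorphism of $W$.
Replacing $m^\mu$ by $e^\mu$ defines maps
$$\gr_k:\cC_k\to\Lambda^kT^*\M\otimes\End W$$
with kernel $\cC_{k-1}$, and $\gr_{k+l}(aa')=\gr_k(a)\gr_l(a')$.

The spinor supertrace vanishes on products of fewer than $n$ of the elements
$m^1,\dots,m^n$. On $m^1\cdots m^n$ it equals $(2/i)^{\frac n2}$ for $n$ even and
$\frac12(2/i)^{\frac{n+1}2}$ for $n$ odd. Hence, for $a\in\cC_{n+d}$,
\begin{equation}\label{eq:str}
(4\pi)^{-\frac n2}\,\str(a)_{[d]}\wedge e^1\wedge\dots\wedge e^n
=\kappa_n\,\big(\str_W\gr_{n+d}a\big)_{[d,n]},
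\end{equation}
where $[d,n]$ selects horizontal degree $d$ and vertical degree $n$, and
$$\kappa_n=(2i\pi)^{-\frac n2}\quad(n\text{ even}),\qquad
\kappa_n=\sqrt\pi\,(2i\pi)^{-\frac{n+1}2}\quad(n\text{ odd}).$$
In particular $\str(a)_{[d]}=0$ for $a\in\cC_{n+d-1}$.

\subsection{The Lichnerowicz formula}
Choose a metric on $B$. Let $\omega$ be the tensor which compares the Levi-Civita
connection of $\M$ with the direct sum of the horizontal and vertical connections.
Define a connection on $V$ by
\begin{equation}\label{eq:conn}
\nabla_X=\nabla^{\E}_X+\tfrac14\sum_{\mu,\nu}\omega(X)(e_\mu,e_\nu)\,m^\mu m^\nu,
\qquad X\in TM.
\end{equation}
Let $K$ be its curvature, $\Delta^\nabla$ its connection Laplacian and $r$ the scalar
curvature of $M$. Then (\cite{B}; \cite[Sections 10.1--10.3, Theorem 10.17]{BGV})
\begin{align}
H&=\Delta^\nabla+U,\qquad
U=\tfrac r4+\tfrac12\sum_{\mu,\nu}F(e_\mu,e_\nu)\,m^\mu m^\nu,\label{eq:lich}\\
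K(e_k,e_l)&=\tfrac14\sum_{\mu,\nu}R_{kl}(e_\mu,e_\nu)\,m^\mu m^\nu+F(e_k,e_l).
\label{eq:curv}
\end{align}
These are the usual Lichnerowicz and spinor curvature formulae on $\M$, in the limit
where the metric of $B$ is blown up; (\ref{eq:curv}) also uses the pair symmetry of
the Riemann tensor. The identities for odd $n$ follow from those for even $n$ on
multiplying the fibres by a flat circle and restricting to sections constant along
it.

Setting $\rho=R/2$, we retain that $U$ and $K$ take values in $\cC_2$, with
\begin{equation}\label{eq:top}
\gr_2U=F,\qquad \gr_2K(e_k,e_l)=\rho_{kl}.
\end{equation}

\section{Symbols of complex powers}
In this section $H$ can be any differential operator with leading symbol
$|\xi|^2\,{\rm Id}$ on a vector bundle over a closed Riemannian $n$-manifold. The
operator $Q$ differs from $H$ by a smoothing operator and has spectrum in
$(0,\infty)$. Fix a point $y$, coordinates $x$ centred at $y$ and orthonormal at $y$,
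and a local trivialisation of the bundle. All symbols are evaluated at $y$.

\subsection{Seeley's expansions (a short review)}
The recursion for the symbol of $(\lambda-H)^{-1}$ only involves differentiation and
multiplication by polynomials in $\xi$ and by $(\lambda-|\xi|_x^2)^{-1}$. Its term of
degree $-2-m$ in $(\xi,\lambda^{1/2})$ is therefore a finite sum
$$\sum_{p\ge m/2}u_{p,m}(\xi)\,(\lambda-|\xi|^2)^{-p-1},$$
where $u_{p,m}$ is a matrix valued polynomial, homogeneous of degree $2p-m$. We
will not need the recursion itself. We use the following classical facts, in which the
coefficients come from Cauchy's formula for $\lambda^s$ and $e^{-t\lambda}$
(\cite{Se}, \cite[Chapter II]{Sh}; \cite{Gr}, \cite[Chapter 1]{Gi}).
\begin{itemize}
\item The powers $Q^s$, $s\in\C$, form a holomorphic family of classical
pseudodifferential operators. The term of degree $2s-m$ in the symbol of $Q^s$ is
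\begin{equation}\label{eq:powers}
q_m(s,\xi)=\sum_p\binom sp\,|\xi|^{2s-2p}\,u_{p,m}(\xi).
\end{equation}
\item As $t\to0$, uniformly in $y$, the heat kernel satisfies
\begin{equation}\label{eq:heat}
e^{-tH}(y,y)\sim\sum_{m\ge0}t^{\frac{m-n}2}a_m,\qquad
a_m=\frac1{(2\pi)^n}\sum_p\frac{(-1)^p}{p!}\int_{\R^n}e^{-|\xi|^2}u_{p,m}(\xi)\,d\xi.
\end{equation}
\end{itemize}

\subsection{Reduction to integer powers}
The symbol of a differential operator $P$ is the polynomial
$P^\sharp(\xi)=(Pe^{ix\cdot\xi})(0)$. Set
$$h_N=(H^N)^\sharp,\qquad u_p=\sum_{m\le2p}u_{p,m}.$$

\begin{prop}\label{prop:interp}
As formal power series in $t$,
$$\sum_{p\ge0}\frac{(-t)^p}{p!}\,u_p
=e^{t|\xi|^2}\sum_{N\ge0}\frac{(-t)^N}{N!}\,h_N.$$
\end{prop}
\begin{pf}
For an integer $N\ge0$ the operator $Q^N-H^N$ is smoothing. So (\ref{eq:powers}) gives
$h_N=\sum_{p\le N}\binom Np|\xi|^{2N-2p}u_p$. Multiply by $(-t)^N/N!$ and sum over $N$.
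\end{pf}

\subsection{Residues and weighted traces}
The next relations are classical (see \cite{Se,KV,PS2}). We include a proof, which
shows in particular that $Q-H$ plays no role.

\begin{prop}\label{prop:gamma}
\begin{align}
\res_y(Q^{j-\frac12})&=\frac{(-1)^j(2j-1)!!}{2^{j-1}\sqrt\pi}\;a_{n+2j-1}
&&(j\ge1),\label{eq:odd}\\
\fp_{z=0}\,(H^jQ^{-z})(y,y)&=(-1)^j\,j!\;a_{n+2j}&&(j\ge0).\label{eq:even}
\end{align}
\end{prop}
\begin{pf}
Let $d\ge0$ be an integer and $m=n+d$. For $p\ge m/2>d/2$ we have
$$\int_{\R^n}e^{-|\xi|^2}u_{p,m}
=\tfrac12\,\Gamma\big(p-\tfrac d2\big)\int_{|\xi|=1}u_{p,m},
\qquad
\binom sp=\frac{(-1)^p}{p!}\,\frac{\Gamma(p-s)}{\Gamma(-s)},$$
the first by polar coordinates. Comparing (\ref{eq:powers}) with (\ref{eq:heat})
gives, for $s$ near $d/2$,
\begin{equation}\label{eq:sphere}
\frac1{(2\pi)^n}\int_{|\xi|=1}q_{n+d}(s,\xi)
=\frac2{\Gamma(-s)}\Big(a_{n+d}+O\big(s-\tfrac d2\big)\Big).
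\end{equation}
Taking $d=2j-1$ and $s=d/2$ proves (\ref{eq:odd}), since
$\Gamma(\frac12-j)=(-2)^j\sqrt\pi/(2j-1)!!$.

For (\ref{eq:even}), let $\tau(z,\xi)$ be the full symbol of $H^jQ^{-z}$, localised
near $y$. Its homogeneous terms are the $q_m(j-z,\xi)$, and $\tau(0,\cdot)=h_j$.
For large ${\rm Re}\,z$, the matrix $(2\pi)^n(H^jQ^{-z})(y,y)=\int\tau\,d\xi$ equals
$$\int_{|\xi|\le1}\tau
+\int_{|\xi|\ge1}\Big(\tau-\sum_{m\le n+2j}q_m(j-z,\xi)\Big)
+\sum_{m\le n+2j}\frac{\int_{|\xi|=1}q_m(j-z,\xi)}{2z+m-n-2j}.$$
The first two integrals are holomorphic for ${\rm Re}\,z>-\frac12$. At $z=0$ the symbol is
the polynomial $\sum_{m\le2j}q_m(j,\xi)$. Hence the second integral vanishes, and the first cancels the
terms $m<n+2j$ of the last sum. By (\ref{eq:sphere}), the remaining term tends to
$(2\pi)^na_{n+2j}$ times $\lim_{z\to0}\big(z\,\Gamma(z-j)\big)^{-1}=(-1)^jj!$.
\end{pf}

\section{Integer powers of the curvature}
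We return to $H=\A^2$ on the fibre $M$, choose coordinates with $\partial_k=e_k$ at
$y$, and trivialise $V$ by $\nabla$-parallel transport along the rays from $y$.

The subbundles $\cC_k$ are parallel. Indeed they are parallel for the Clifford
connection $\nabla^\E$, and the extra term in (\ref{eq:conn}) commutes with $\End W$
and has commutator with each $m^\mu$ in the span of the $m^\nu$. So they are constant
in our trivialisation, and we identify them with their fibres at $y$.

Write $\nabla_k=\partial_k+\theta_k$. The gauge condition $\sum x_k\theta_k=0$ gives
$(1+\sum x_l\partial_l)\theta_k=\sum x_lK(\partial_l,\partial_k)$, that is,
$$\theta_k(x)=\sum_lx_l\int_0^1K_{vx}(\partial_l,\partial_k)\,v\,dv.$$
By (\ref{eq:top}), $\theta_k$ takes values in $\cC_2$, and
\begin{equation}\label{eq:gauge}
\theta_k(0)=0,\qquad\gr_2\,\partial_l\theta_k(0)=-\tfrac12\rho_{kl}.
\end{equation}

We say that a polynomial in $\xi$ has {\it total degree} at most $k$ if the
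coefficient of each $\xi^\alpha$ lies in $\cC_{k-|\alpha|}$, where $\cC_l=0$ for
$l<0$. Its {\it top part} in degree $k$ is obtained by applying $\gr_{k-|\alpha|}$ to that
coefficient. Top parts are polynomials with coefficients in
$\Lambda T_y^*\M\otimes\End W_y$. On these we let
$$\Xi_k=\xi_k+\tfrac12\sum_l\rho_{kl}\frac{\partial}{\partial\xi_l},\qquad
L=\sum_k\Xi_k^2+F,$$
with $\rho$ and $F$ evaluated at $y$ and $F$ multiplying on the right.

\begin{lem}\label{lem:count}
The polynomial $h_N$ has total degree at most $2N$, with top part $L^N1$.
\end{lem}
\begin{pf}
For a differential operator $P$ and a matrix valued function $f$,
$$(P\circ\partial_k)^\sharp=i\xi_kP^\sharp,\qquad
(P\circ f)^\sharp=\sum_\alpha\frac1{\alpha!}
\big((-i\partial_\xi)^\alpha P^\sharp\big)\,\partial^\alpha f(0).$$
Composition on the right thus acts on the polynomial $P^\sharp$ alone. If $f$ takes
values in $\cC_l$, the term of index $\alpha$ raises the total degree by at most
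$l-|\alpha|$. With (\ref{eq:top}) and (\ref{eq:gauge}) we obtain:
\begin{center}
\begin{tabular}{c|c|c}
right factor & raises total degree by at most & acts on top parts by\\ \hline
scalar function $f$ & $0$ & $f(0)$\\
$\nabla_k=\partial_k+\theta_k$ & $1$ & $i\,\Xi_k$\\
$U$ & $2$ & $F$
\end{tabular}
\end{center}
By (\ref{eq:lich}), $H=-\sum g^{kl}\nabla_k\nabla_l+\sum\beta^k\nabla_k+U$, where
$g^{kl}$ and $\beta^k$ are scalar and $g^{kl}(0)=\delta_{kl}$. So composition with $H$
raises the total degree by at most $2$ and acts on top parts by $L$. The lemma follows
by induction from $h_0=1$.
\end{pf}

The entries of $\rho$ are scalar $2$-forms, so they commute with each other and with
$F$, and all of these are nilpotent. Mehler's formula takes the following form.

\begin{lem}\label{lem:mehler}
Let $Z_t=\tanh(t\rho)/\rho$. As formal power series in $t$,
$$e^{-tL}1={\det}^{-\frac12}(\cosh t\rho)\,\exp(-\xi\cdot Z_t\xi-tF).$$
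\end{lem}
\begin{pf}
The term $F$ only contributes the factor $e^{-tF}$, so we may assume $F=0$. Let $Z$ be
a power series in $\rho^2$, hence symmetric, and let $G=e^{-\xi\cdot Z\xi}$. Then
$\Xi_kG=((1-\rho Z)\xi)_k\,G$, and since $\rho$ is antisymmetric,
$$\sum_k\Xi_k^2\,G=\Big(\xi\cdot(1-\rho^2Z^2)\xi+\tfrac12\tr(\rho^2Z)\Big)G.$$
So $f_t\,e^{-\xi\cdot Z_t\xi}$ is annihilated by $\partial_t+L$ provided
$\dot Z=1-\rho^2Z^2$ and $\dot f=-\frac12\tr(\rho^2Z)f$. The stated functions satisfy
these equations with $Z_0=0$ and $f_0=1$. A formal solution is determined by its
initial value.
\end{pf}

\begin{prop}\label{prop:density}
We have $a_m\in\cC_m$ for every $m$, and
$$\sum_m\gr_ma_m=(4\pi)^{-\frac n2}\,\hat A(\M/B)\wedge e^{-F}.$$
\end{prop}
\begin{pf}
By Proposition \ref{prop:interp}, $u_p$ is a linear combination of the polynomials
$|\xi|^{2p-2N}h_N$ with $N\le p$. By Lemma \ref{lem:count} it has total degree at most
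$2p$. Its part $u_{p,m}$ of degree $2p-m$ in $\xi$ therefore has coefficients in $\cC_m$, and
$a_m\in\cC_m$ by (\ref{eq:heat}).

Take the top part in degree $2p$ of the coefficient of $t^p$ in Proposition
\ref{prop:interp}. Lemmas \ref{lem:count} and \ref{lem:mehler} give
$$\sum_{p,m}\frac{(-t)^p}{p!}\,\gr_mu_{p,m}=e^{t|\xi|^2}\,e^{-tL}1
={\det}^{-\frac12}(\cosh t\rho)\,\exp\big(-\xi\cdot(Z_t-t)\xi-tF\big).$$
By nilpotency the right hand side is a polynomial in $t$ and $\xi$, so we may set
$t=1$. Multiplying by $(2\pi)^{-n}e^{-|\xi|^2}$ and integrating over $\R^n$, we find
\begin{align*}
\sum_m\gr_ma_m
&=(2\pi)^{-n}\,{\det}^{-\frac12}(\cosh\rho)\;\pi^{\frac n2}\,{\det}^{-\frac12}(Z_1)\;e^{-F}\\
&=(4\pi)^{-\frac n2}\,{\det}^{\frac12}\Big(\frac\rho{\sinh\rho}\Big)\,e^{-F}.
\end{align*}
The Gaussian integral with $Z_1-1$ nilpotent is the Taylor expansion of the usual one
at the identity matrix.
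\end{pf}

\section{Local expressions for the Chern forms}
We can now prove \cite[Theorem 2]{MP}. The hypothesis made there in the ungraded case,
that $\ker D$ has constant dimension, is not needed.

\begin{thm}\label{thm:main}
Let $\A$ be the Bismut superconnection of a family of Dirac operators. The limit
$\lim_{t\to0}\ch(\A_t)$ exists. In the $\Z_2$-graded case ($n$ even), for $j\ge0$,
\begin{align*}
\str^{\A^2}(\A^{2j})_{[2j]}
&=\frac{(-1)^j\,j!}{(2i\pi)^{\frac n2}}
\Big(\int_{\M/B}\hat A(\M/B)\wedge\ch(\E_{\M/B})\Big)_{[2j]}\\
&=(-1)^j\,j!\,\Big(\lim_{t\to0}\ch(\A_t)\Big)_{[2j]}.
\end{align*}
In the ungraded case ($n$ odd), for $j\ge1$,
\begin{align*}
\sres(|\A|^{2j-1})_{[2j-1]}
&=\frac{(-1)^j\,(2j-1)!!}{(2i\pi)^{\frac{n+1}2}\,2^{j-1}}
\Big(\int_{\M/B}\hat A(\M/B)\wedge\ch(\E_{\M/B})\Big)_{[2j-1]}\\
&=\frac{(-1)^j\,(2j-1)!!}{2^{j-1}\sqrt\pi}\,\Big(\lim_{t\to0}\ch(\A_t)\Big)_{[2j-1]}.
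\end{align*}
\end{thm}
\begin{pf}
We work at a point $b\in B$, with $I$ as in the introduction. Proposition
\ref{prop:density} and (\ref{eq:str}) give
\begin{equation}\label{eq:coeff}
\int_M\str(a_m)_{[d]}\,dy=
\begin{cases}0&\text{if }m<n+d,\\ \kappa_n\,I_{[d]}&\text{if }m=n+d.\end{cases}
\end{equation}
By (\ref{eq:def}) and (\ref{eq:heat}), it follows that
$\ch(\A_t)_{[d]}=\kappa_nI_{[d]}+O(t^{\frac12})$. Thus the limit exists and equals
$\kappa_nI$. Now take the supertrace in Proposition \ref{prop:gamma} and integrate over $M$.
\begin{itemize}
\item {\bf $\Z_2$-graded case.} By (\ref{eq:even}) and (\ref{eq:coeff}) with $d=2j$,
$$\str^{\A^2}(\A^{2j})_{[2j]}=(-1)^j\,j!\;\kappa_nI_{[2j]}.$$
\item {\bf Ungraded case.} By (\ref{eq:odd}) and (\ref{eq:coeff}) with $d=2j-1$,
$$\sres(|\A|^{2j-1})_{[2j-1]}
=\frac{(-1)^j\,(2j-1)!!}{2^{j-1}\sqrt\pi}\;\kappa_nI_{[2j-1]}.$$
\end{itemize}
Inserting the value of $\kappa_n$ completes the proof.
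\end{pf}

\begin{rk}\rm
Formula (\ref{eq:coeff}) is equivalent to the local family index theorem integrated
along the fibres. If one grants that theorem, as is done in \cite{MP}, then
Proposition \ref{prop:gamma} alone proves Theorem \ref{thm:main}. Proposition
\ref{prop:interp} and Section 3 replace the quotation by a proof.
\end{rk}

\begin{rk}\rm
Integration over $M$ was the last step, so the formulae also hold pointwise, as
identities between densities on the fibre. By the first line of (\ref{eq:coeff}), the forms
$\str^{\A^2}(\A^{2j})$ and $\sres(|\A|^{2j-1})$ have no components of degree higher
than $2j$ and $2j-1$ respectively.
\end{rk}

\begin{ex}\rm
Let $B=\R$ and $M=\R/2\pi\Z$, and let $W$ be the trivial line bundle with connection
$d+ib\,dx$. Then $D_b=-i\partial_x+b$, whose kernel jumps at integer values of $b$, and
$\A^2=D^2+db\,\sigma$. Modulo smoothing operators
$|\A|_{[1]}=\frac12\,db\,\sigma\,|D|^{-1}$, and $|D|^{-1}$ has residue $2$. Hence
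$\sres(|\A|)_{[1]}=db$. On the other side $F=i\,db\wedge dx$, and Theorem
\ref{thm:main} with $j=1$ gives $-(2i\pi)^{-1}\int_{\M/B}(-F)=db$.

This confirms the constant in Theorem 2 of \cite{MP}. The version displayed in the
introduction of that paper carries an extra factor $\sqrt\pi$.
\end{ex}

\end{document}
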